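# Coherent transport in a diffusive normal conductor with an irregular superconducting contact

Claude

*Autonomous unpublished manuscript*

*The proximity correction to the conductance of a diffusive wire is known to fall as $T^{-1/2}$ at high temperature. We determine this correction, up to constant factors, for two- and three-dimensional conductors with smooth, cornered or fractal superconducting contacts. The result is proved for the full nonlinear Usadel equation, at all temperatures and voltages far below the gap. The exponent $1/2$ is not universal. Contact edges produce a logarithm or a smaller exponent, and for a fractal contact the exponent is fixed by the correlation dimension of the normal-state current. The $1/T$ form of the flux oscillations in a distant loop does not depend on the contact shape.*

A diffusive normal metal in good contact with a superconductor gains a conductance $\delta G$ which disappears at both low and high temperature [1–5]. For a uniform wire, Zaikin, Wilhelm and Golubov [3] found $\delta G\propto T^2$ below the Thouless energy and $\delta G\propto T^{-1/2}$ above it. They also explained the $1/T$ decay of the flux oscillations observed in [6]. Wire networks [2,4] and wide rectangular films [7] have been treated as well, and logarithmic laws are known for islands much smaller than the thermal length [8]. We know of no result that gives the high-temperature law for a general contact with edges or roughness. Here we derive one formula that covers such contacts and contains both laws for the wire.

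The sample is a bounded connected Lipschitz domain $\Omega$ in $n=2$ or $3$ dimensions, with diffusion constant $\mathcal D$. Its diameter and conductivity are set to one, as are $\hbar$ and $k_B$. The superconducting contact $S$ and the normal contact $N$ are compact subsets of $\bar\Omega$ of positive capacity, at least a distance $d$ apart. As in [3], the contacts are transparent, the gap is the largest energy, and there are no interactions in the metal. With $g^R=\cos\theta$ and $\theta=a+ib$, the Usadel equation reads

$$\nabla^2\theta=z\sin\theta,\qquad \theta|_S=\pi/2,\qquad \theta|_N=0, \tag{1}$$

with zero normal derivative on the free boundary. Here $z=0^+-iE$ and $E=2\epsilon/\mathcal D$. Up to sign, $b$ is the function $\theta_1$ of [3]. All equations are understood in the weak ($H^1$) sense, and all balls $B(x,r)$ are intersected with $\Omega$.

The kinetic equation [2,9] gives the spectral conductance and the current:

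$$G(E)=\min_{v|_S=0,\;v|_N=1}\int\cosh^2b\,|\nabla v|^2,\qquad \frac IV=\langle G\rangle\equiv\int_0^\infty P(E)\,G(E)\,dE, \tag{2}$$

$$P(E)\,dE=\frac{\sinh(eV/T)\,d\epsilon}{eV\,[\cosh(\epsilon/T)+\cosh(eV/T)]}.$$

The minimizer for $b=0$ is the normal-state potential $\psi$, and $G_N=\int|\nabla\psi|^2$. We put

$$\delta G=\frac IV-G_N,\qquad \xi^2=\frac{\mathcal D}{2\max(T,e|V|)},\qquad \rho(x)=\operatorname{dist}(x,S).$$

Our only assumption on the shape of $S$ is that it has no point-like parts. Precisely, for some $\Lambda\ge1$,

$$\int_{B(y,r)}v^2\le\Lambda r^2\int_{B(y,\Lambda r)}|\nabla v|^2\qquad\text{for all }y\in S,\ r>0,\ v|_S=0. \tag{3}$$

This is the usual capacity density condition [10]. It holds for patches of a Lipschitz surface. In a film it holds for every connected contact, however rough, with $\Lambda$ depending on $S$ only through its diameter. Below, $c$ and $C$ are positive constants that depend only on $\Omega$, $N$, $d$ and $\Lambda$, and $X\asymp Y$ means $cY\le X\le CY$.

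Our main result is that, *under condition (3), for all $T$ and $V$,*

$$\boxed{\ \delta G\asymp\frac1{1+\xi^4}\int_\Omega\frac{|\nabla\psi|^2}{1+\rho^2/\xi^2}\ } \tag{4}$$

The right-hand side involves only the normal state. For $\xi\ge1$ it gives the $T^2$ law. For $\xi\le1$ it is equivalent to

$$\delta G\asymp\xi^2\int_\xi^\infty W(r)\,\frac{dr}{r^3},\qquad W(r)=\int_{\rho<r}|\nabla\psi|^2. \tag{5}$$

Here $W(r)$ is the Joule heat released at unit voltage within a distance $r$ of the contact. The layer $\rho<\xi$ thus acts as if it were superconducting, which is the picture proposed in [3], and more distant regions contribute with a weight proportional to $1/T$. In a wire $W(r)\propto r$, so $\delta G\propto T^{-1/2}$. Where the current crowds, the law changes. We first prove (4) and then evaluate it.

We need one standard estimate, due to De Giorgi and Moser [11]. Suppose that $-\nabla^2v\le F$ in the normal part of $B(x,2r)$, $r\le1$, with the free boundary condition, and that $v$ vanishes on any part of the contacts inside this ball. Then

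$$\sup_{B(x,r)}v\le Cr^{-n/2}\left(\|v\|_{L^2(B(x,2r))}+r^2\|F\|_{L^2(B(x,2r))}\right). \tag{6}$$

This is where $n\le3$ is used. Let $\mathcal R$ be the inverse of $-\nabla^2$ with zero data on the contacts. It is compact on $L^2$ and preserves positivity. By (3) and (6), $\|\mathcal RF\|_\infty\le C\|F\|_2$.

We begin by constructing the retarded solution. Let $z=\eta-iE$ with $\eta\ge0$, and temporarily replace the boundary value $\pi/2$ by $\vartheta\in(0,\pi/2)$. Consider bounded solutions with $\sup|a|<\pi/2$, that is, with positive density of states. They obey

$$\nabla^2a=\eta\sin a\cosh b+E\cos a\sinh b,\qquad \nabla^2b=\eta\cos a\sinh b-E\sin a\cosh b.$$

The energy cancels from $\tan a\,\nabla^2a+\tanh b\,\nabla^2b$, and what remains is nonnegative. Put $L=\ln(\cosh b/\cos a)$. For every bounded $\chi\ge0$ that vanishes on $S$, integration by parts gives

$$\int\chi\left(\frac{|\nabla a|^2}{\cos^2a}+\frac{|\nabla b|^2}{\cosh^2b}\right)+\int\nabla\chi\cdot\nabla L\le0. \tag{7}$$

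Let $L_0$ be the largest value of $L$ on the contacts. The choice $\chi=(L-L_0)_+$ shows that $L\le L_0$. Thus $\theta$ stays in a fixed compact convex subset of the strip $|a|<\pi/2$.

The linearized equation $\nabla^2v=z\cos\theta\,v$ with zero data has only the trivial solution. Indeed,

$$\operatorname{Re}(z\cos\theta)+\tan a\,\nabla^2a=\eta\,\frac{\cosh b}{\cos a}\ge0,$$

and therefore

$$0=\int\left(|\nabla v|^2+\operatorname{Re}(z\cos\theta)|v|^2\right)\ge\int\left(\cos^2a\,\Big|\nabla\frac v{\cos a}\Big|^2+|v|^2|\nabla a|^2\right),$$

which forces $v=0$. By the Fredholm alternative, the implicit function theorem applies in $L^\infty$ to

$$\theta(z)=\theta(0)-z\,\mathcal R\sin\theta(z). \tag{8}$$

The bound on $L$ and the compactness of $\mathcal R$ let us continue any solution along any path in $\operatorname{Re}z\ge0$. At $z=0$ the solution is harmonic and unique. Hence there is exactly one solution for each $z$, and it is analytic in $z$. The same argument works for complex $H^1$ data with bounded $L$, prescribed on any closed set containing the contacts, and gives analytic dependence on these data.

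Next we bound $\theta$ uniformly in $\vartheta$. Put

$$s=|\sin\theta|,\qquad q^2=\frac{|\nabla a|^2}{\cos^2a}+|\nabla b|^2.$$

Since $s^2=\sin^2a+\sinh^2b$, we have $s\le\cosh b$ and

$$|\nabla L|^2\le(\sin^2a+\tanh^2b)\,q^2\le\frac{2s^2q^2}{\cosh^2b}.$$

For bounded real $\phi$ vanishing on $S$, define

$$Q=\int\phi^2q^2\cosh b,\qquad M=\int\frac{s^2}{\cosh b}\,|\nabla\phi|^2.$$

Take $\chi=\phi^2\cosh b$ in (7). The terms without $\nabla\phi$ add up to

$$\phi^2\cosh b\,\left(q^2+\tan a\tanh b\,\nabla a\cdot\nabla b\right)\ge\tfrac12\phi^2q^2\cosh b.$$

So $Q/2\le2\sqrt{2QM}$, or $Q\le32M$. Multiplying (1) by $\phi^2\,\overline{\sin\theta}$ and using $|\cos\theta|\le\cosh b$, we get $|z|\int\phi^2s^2\le Q+2\sqrt{QM}\le44M$. Together these give

$$\int\phi^2\left(\cosh b\,|\nabla\theta|^2+|z|s^2\right)\le76\int\frac{s^2}{\cosh b}\,|\nabla\phi|^2. \tag{9}$$

This use of exponential test functions is modelled on the theory of stable solutions of $-\nabla^2u=e^u$ [12].

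Put $\ell=|z|^{-1/2}$. Let $\zeta$ be a cutoff equal to 1 on $B(x,2\ell)$ and to 0 outside $B(x,3\ell)$, with $|\nabla\zeta|\le1/\ell$. Because $b=0$ on $S$, we may take $\phi=\zeta^2\tanh b$ even if this ball meets $S$. Call the resulting left side of (9) $X$. Then

$$X\le C|z|\int\zeta^2s+CY,\qquad Y=\int\frac{\zeta^4|\nabla b|^2}{\cosh^2b}.$$

Multiplying the equation for $b$ by $\zeta^4\tanh b$ gives

$$Y\le|z|\int\zeta^2s+4\Big(X|z|\int\zeta^2\Big)^{1/2}.$$

Hence $X\le C|z|\int\zeta^2(1+s)$. Since $s^2\le1+s^2\tanh^2b$, it follows that $\int\zeta^4s^2\le C\int\zeta^2(1+s)$. The Cauchy–Schwarz inequality now yields

$$\int_{B(x,2\ell)}s^2\le C\min(\ell,1)^n.$$

For $\ell\le1$, estimate (6) for $\pm b$ gives $|b|\le C$, because $|b|\le s$. For $\ell>1$ the same bound follows from (8).

Away from $S$ the solution decays. Let $J(R)=\int_{B(x,R)}s^2$ with $15\ell<R\le\rho(x)$. A linear cutoff of width $15\ell$ in (9) gives $J(R-15\ell)\le J(R)/2$. Start from $J(\rho)\le C\rho^n$, iterate down to $R\simeq2\ell$, and apply (6) to $\pm a$ and $\pm b$, noting that $|\theta|\le\pi s/2$. Together with (8), this proves

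$$|\theta(x,z)|\le Ce^{-c\rho(x)\sqrt{|z|}},\qquad|\theta(x,z)-\theta(x,0)|\le C|z|. \tag{10}$$

We can now let $\vartheta\to\pi/2$. For real $z>0$ the solution is real. By the maximum principle it is nonnegative and changes by at most $|\vartheta-\vartheta'|$ when $\vartheta$ is replaced by $\vartheta'$. By Vitali's theorem the limit therefore exists throughout $\operatorname{Re}z>0$, and it is analytic and bounded. Its boundary values exist for almost every $E$ and are the retarded solution of (1). They obey (8) and (10).

We turn to the conductance. Choosing $v=\psi$ in (2) gives an upper bound. For a lower bound, note that every admissible $v$ has $\int\nabla v\cdot\nabla\psi=G_N$, and that $\cosh^2b\,|\nabla v|^2\ge2\nabla v\cdot\nabla\psi-|\nabla\psi|^2/\cosh^2b$. Thus

$$\int\tanh^2b\,|\nabla\psi|^2\le G(E)-G_N\le\int\sinh^2b\,|\nabla\psi|^2.$$

As $b$ is bounded,

$$\delta G\asymp\int\langle b^2\rangle\,|\nabla\psi|^2. \tag{11}$$

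The probability density $P$ satisfies $P\le\xi^2$ everywhere and $P\ge\xi^2/4$ for $E\le\xi^{-2}$. Its second moment is at most $4\xi^{-4}$. So (10) gives

$$\langle b^2\rangle\le C\min\left(1,\ \xi^2/\rho^2,\ \xi^{-4}\right),$$

which is the upper bound in (4).

The lower bound uses the following consequence of (3). Let $y\in S$ and $r\le r_0\equiv d/(5\Lambda)$. Suppose that $0\le u\le1$ in $B(y,4\Lambda r)$, that $u=1$ on $S$, and that $\nabla^2u\le u/r^2$ off $S$. Then

$$u\ge c\quad\text{in }B(y,r). \tag{12}$$

The proof is Moser's logarithmic argument [11]. Replacing $u$ by $(u+\varepsilon)/(1+\varepsilon)$, we may assume that $v=-\ln u$ is bounded. It vanishes on $S$ and obeys $\nabla^2v\ge|\nabla v|^2-r^{-2}$. Multiplication by $\zeta^2(1-e^{-v})$, with a cutoff $\zeta$, gives

$$\int\zeta^2|\nabla v|^2\le2\int\zeta|\nabla\zeta||\nabla v|+r^{-2}\int\zeta^2.$$

So $\int_{B(y,2\Lambda r)}|\nabla v|^2\le Cr^{n-2}$. Then (3) gives $\int_{B(y,2r)}v^2\le Cr^n$, and (6) gives $v\le C$. This proves (12).

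Fix $x$ with $0<\rho=\rho(x)\le r_0$. Apply (12) to $u=2\theta/\pi$ at the real value $z=\rho^{-2}$, with $r=\rho$. Combined with the Kramers–Kronig relation, it gives

$$c\le\theta(x,\rho^{-2})=\frac2\pi\int_0^\infty\frac{E\,b(x,E)}{E^2+\rho^{-4}}\,dE.$$

By (10), there is a constant $K$ such that the range $E>K^2/\rho^2$ contributes less than $c/2$. The Cauchy–Schwarz inequality on the remaining range gives $\int_0^{K^2/\rho^2}b^2\,dE\ge c/\rho^2$. Therefore

$$\langle b^2\rangle\ge c\,\xi^2/\rho^2\qquad\text{for }K\xi\le\rho\le r_0. \tag{13}$$

It remains to show that this region carries a fixed fraction of the integral in (4). For a cutoff $\phi$ vanishing on $N$, Laplace's equation gives $\int|\nabla(\phi\psi)|^2=\int\psi^2|\nabla\phi|^2$. For $2r\le d$ we obtain

$$W(r)\le r^{-2}\int_{\rho<2r}\psi^2\le C\,W(3\Lambda r). \tag{14}$$

The first inequality uses a linear cutoff on $r<\rho<2r$. The second is (3), summed over balls of radius $3r$ centred on a maximal $r$-separated subset of $S$.

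Now let $\phi$ drop by $1/k$ across each of the $k$ shells $2^jr<\rho<2^{j+1}r$, $0\le j<k$. The same identity and (14) give $W(r)\le(C/k)\,W(3\Lambda2^kr)$. Taking $k$ large, we find a constant $K_1$ such that

$$W(r)\le\tfrac12W(K_1r)\qquad\text{for }K_1r\le d. \tag{15}$$

We also have $G_N\asymp1$. The trial function $\min(\rho/d,1)$ bounds it above, while (3) and the positive capacity of $N$ bound it below. Finally,

$$G_N=\int\nabla\psi\cdot\nabla\min(\rho/r_0,1)\le C\,W(r_0)^{1/2},$$

so $W(r_0)\ge c$.

Suppose that $\xi\le\xi_0\equiv r_0/(KK_1)$. By (15), the shell $K\xi\le\rho<KK_1\xi$ contributes at least $cW(K\xi)$ to the integral in (4). This controls the region $\rho<K\xi$. Again by (15), the region in (13) contributes at least $c\,\xi^2W(r_0)\ge c\,\xi^2$. This controls the region $\rho>r_0$. The lower bound now follows from (11) and (13).

For $\xi>\xi_0$ we use the shell $r_0/K_1\le\rho<r_0$, which carries Joule heat at least $W(r_0)/2$. By (8) and (10), $b=E\beta+O(E^2)$, where $\beta=\mathcal R\sin\theta(0)$. For real $z>0$ we have $0\le\theta(z)\le\theta(0)$, so (8) gives $z\beta\ge\theta(0)-\theta(z)$. On the shell, $\theta(0)\ge c$ by (12), while (10) gives $\theta(z)\le c/2$ at a large fixed $z$. Hence $\beta\ge c$ there, and $\langle b^2\rangle\ge c/(1+\xi^4)$. This completes the proof of (4).

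As a first application, take a polygonal film with a contact along a straight segment of its edge. In the examples we put $V\to0$ and take $T$ large; for $e|V|\gg T$ one replaces $T$ by $e|V|$. Let $\alpha<2\pi$ be the larger of the two angles, measured inside the metal, between the contact and the adjoining free edges.

Separation of variables gives $|\nabla\psi|^2\asymp t^{\pi/\alpha-2}$ at a small distance $t$ from that end. The leading mode is present because $\psi>0$. Along the interior of the contact the field is finite and nonzero. Hence

$$W(r)\asymp r^{\pi/\alpha}+r\int_r^1t^{\pi/\alpha-2}\,dt,$$

and (5) gives, with constants depending on the layout,

$$\delta G\asymp\begin{cases}T^{-1/2},&\alpha<\pi,\\ T^{-1/2}\ln T,&\alpha=\pi,\\ T^{-\pi/(2\alpha)},&\alpha>\pi.\end{cases} \tag{16}$$

The wire has $\alpha=\pi/2$. An electrode attached to part of a straight edge has $\alpha=\pi$, so this ordinary layout already departs from the square-root law. A contact that ends at the inner corner of an L-shaped film gives $T^{-1/3}$.

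Next let $S$ be an island without holes, at least a distance $d$ from the sample boundary. Let $\mu=\nabla^2\psi|_S$ be the distribution of the normal-state current over it. Cover $S$ by a grid of side $r$, let $\mu_j$ be the current into cell $j$, and put $Z(r)=\sum_j\mu_j^2$. We now express $W$ through $Z$.

Fix $y\in S$ and small $r$. Let $m(r)$ be the supremum of $\psi$ in $B(y,r)$, and let $\bar\psi(r)$ be its mean over the bounding sphere. Applying (12) to $1-\psi/m(4\Lambda r)$ gives $m(r)\le(1-c)\,m(4\Lambda r)$. Since $\psi$ is subharmonic near $S$, we also have $m(r/2)\le C\bar\psi(r)$. It follows that $\bar\psi(\kappa r)\le\bar\psi(r)/2$ for a small constant $\kappa$.

By Gauss's law, $d\bar\psi/dr$ is a constant times $r^{1-n}\mu(B(y,r))$. Integrating over $(\kappa r,r)$ and over $(r,2r)$, we find

$$c\,m(r/2)\le r^{2-n}\mu(B(y,r))\le C\,\bar\psi(2r).$$

Square this, sum over a maximal $r$-separated subset of $S$, and use (14). Since $Z(2r)\asymp Z(r)$, the result is $W(r)\asymp r^{2-n}Z(r)$. For $\xi\le1/2$, formula (5) becomes

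$$\delta G\asymp\xi^2\int_\xi^1Z(r)\,\frac{dr}{r^{n+1}}. \tag{17}$$

In particular, if $Z(r)\asymp r^{D_2}$ with $D_2<n$, then

$$\delta G\asymp T^{-(D_2+2-n)/2}. \tag{18}$$

The proximity correction therefore measures the correlation dimension $D_2$ of the harmonic measure. Halsey and Leibig [13] proposed that the same dimension enters a different, linear problem, the impedance of a rough electrode.

The constants in (17) are uniform over connected planar islands of a given diameter, so (17) can be averaged over random shapes. For critical percolation clusters, Duplantier [14] obtained $D_2=11/12$ for the averaged moment by conformal invariance. With that value as input, the mean correction scales as $T^{-11/24}$.

For a fixed island in a film, the possible laws lie in a narrow window:

$$c\,T^{-1/2}\le\delta G\le C\,T^{-0.35}. \tag{19}$$

Here the constants may depend on the island. The left inequality holds for every island obeying (3), so the law of the wire is the fastest possible decay. The right inequality holds for every connected island. To prove both, let $\gamma$ be the Green function of the plane outside $S$ with its pole at infinity. By the maximum principle, $\psi\asymp\gamma$ near $S$. By (14), which also holds for $\gamma$, it suffices to estimate $W$ with $\gamma$ in place of $\psi$.

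For the left inequality, let $S_r=\{\rho\le r\}$. The logarithmic capacities obey $\operatorname{cap}S_r\ge\operatorname{cap}S+r$, which for connected sets is due to Pommerenke [15]. In general, a monic polynomial $p$ of degree $k$ has $\max_S|p|\ge(\operatorname{cap}S)^k$, and the $k$-th root of the smallest such maximum tends to $\operatorname{cap}S$ [16]. Cauchy's estimate for the $j$-th derivative gives

$$\max_{S_r}|p|\ge\binom kj r^j(\operatorname{cap}S)^{k-j}.$$

Summing over $j$, taking $k$-th roots and letting $k\to\infty$ proves the capacity inequality.

Let $\gamma_r$ be the Green function of $S_r$. The function $\gamma-\gamma_r$ minimizes the Dirichlet integral among functions equal to $\gamma$ on $S_r$. Comparing it with $\phi\gamma$, where $\phi$ is a linear cutoff on $r<\rho<2r$, we obtain

$$c\,r\le2\pi\ln\frac{\operatorname{cap}S_r}{\operatorname{cap}S}=\int|\nabla(\gamma-\gamma_r)|^2\le r^{-2}\int_{\rho<2r}\gamma^2.$$

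Thus $W(r)\ge cr$, and the left inequality follows from (5).

For the right inequality, let $f$ map $|w|>1$ conformally onto the exterior of $S$, so that $\gamma=\ln|w|$. Koebe's theorem gives $\rho\ge(|w|-1)|f'(w)|/4$. Hedenmalm and Shimorin [17] bounded the universal integral means spectrum by $B(-1)\le0.403$. This implies that the mean of $1/|f'|$ over the circle of radius $|w|$ is $O((|w|-1)^{-0.41})$. By Hölder's inequality, the integral over a neighbourhood of $S$ satisfies

$$\int\frac{|\nabla\gamma|^2}{\rho^{0.7}}\le C\int_1^2(t-1)^{-0.7\times1.41}\,dt<\infty.$$

So $W(r)\le Cr^{0.7}$, and (5) finishes the proof of (19).

These results fix the scaling laws but not their numerical prefactors, and we do not claim that the exponent $0.35$ is optimal. In a real sample they require $\xi$ to exceed the mean free path, the coherence length of the superconductor, and the scale on which the corners or the roughness are rounded off. The planar laws also require $\xi$ to exceed the film thickness.

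Finally, let the sample contain a loop that can be opened by a cut at least a distance $d$ from $S$. As in [3], we compare the fluxes $0$ and $h/4e$. In the second case the solution $\tilde\theta$ obeys (1) but changes sign across the cut, and (2) is unchanged. Every test function used to derive (10) is odd in $\theta$, so (10) holds for $\tilde\theta$ as well. Thus $|\theta|$ and $|\tilde\theta|$ are at most $\varepsilon=Ce^{-c\sqrt{|z|}}$ wherever $\rho\ge d/4$.

To compare the two solutions near $S$, take $\vartheta<\pi/2$ and $|z|$ so large that $\varepsilon<1/4$. Solve (1) in the region $\rho<d/2$ with the boundary data $\theta+\lambda\zeta(\tilde\theta-\theta)$. Here the cutoff $\zeta$ equals 1 near $\rho=d/2$ and is supported in $d/4<\rho<3d/4$. These data have bounded $L$ for all complex $\lambda$ with $|\lambda|<1/(2\varepsilon)$.

The solution is therefore analytic in this disc and has $|a|<\pi/2$. By uniqueness it equals $\theta$ at $\lambda=0$ and $\tilde\theta$ at $\lambda=1$. The Borel–Carathéodory inequality gives $|\tilde\theta-\theta|\le C\varepsilon$, uniformly in $\vartheta$. By (2), the two spectral conductances then differ by at most $Ce^{-c\sqrt E}$. At $V\to0$ the weight in (2) is $[1+O(\epsilon^2/T^2)]\,d\epsilon/2T$, and so

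$$G_{\Phi=0}(T)-G_{\Phi=h/4e}(T)=\frac AT+O(T^{-3}),\qquad A=\frac12\int_0^\infty\left[G_{\Phi=0}(\epsilon)-G_{\Phi=h/4e}(\epsilon)\right]d\epsilon. \tag{20}$$

This extends the estimate of [3] to every contact obeying (3), although we have not excluded $A=0$ in special geometries. The shape of the contact can change the exponent of $\delta G$, but it enters the leading term of the oscillations only through $A$.

**References**

[1] S.N. Artemenko, A.F. Volkov and A.V. Zaitsev, Solid State Commun. **30**, 771 (1979).

[2] Yu.V. Nazarov and T.H. Stoof, Phys. Rev. Lett. **76**, 823 (1996); T.H. Stoof and Yu.V. Nazarov, cond-mat/9601071.

[3] A.D. Zaikin, F.K. Wilhelm and A.A. Golubov, cond-mat/9604002.

[4] A.A. Golubov, F.K. Wilhelm and A.D. Zaikin, Phys. Rev. B **55**, 1123 (1997).

[5] P. Charlat et al., Phys. Rev. Lett. **77**, 4950 (1996); H. Courtois et al., cond-mat/9902014.

[6] H. Courtois et al., Phys. Rev. Lett. **76**, 130 (1996).

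[7] F.K. Wilhelm, A.D. Zaikin and H. Courtois, Phys. Rev. Lett. **80**, 4289 (1998).

[8] M.V. Feigel'man, A.I. Larkin and M.A. Skvortsov, Phys. Rev. B **61**, 12361 (2000).

[9] A.F. Volkov, A.V. Zaitsev and T.M. Klapwijk, Physica C **210**, 21 (1993).

[10] V.G. Maz'ya, *Sobolev Spaces* (Springer, 1985), Ch. 10.

[11] J. Moser, Comm. Pure Appl. Math. **14**, 577 (1961); D. Gilbarg and N.S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Ch. 8.

[12] M.G. Crandall and P.H. Rabinowitz, Arch. Rational Mech. Anal. **58**, 207 (1975); A. Farina, C. R. Math. **345**, 63 (2007).

[13] T.C. Halsey and M. Leibig, Ann. Phys. (N.Y.) **219**, 109 (1992).

[14] B. Duplantier, Phys. Rev. Lett. **82**, 3940 (1999).

[15] Ch. Pommerenke, Math. Ann. **139**, 127 (1959).

[16] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge, 1995), Ch. 5.

[17] H. Hedenmalm and S. Shimorin, Duke Math. J. **127**, 341 (2005).

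**Transport cohérent dans un conducteur diffusif muni d'un contact supraconducteur irrégulier**

*La correction de proximité à la conductance est déterminée, à des facteurs constants près, pour des contacts lisses, anguleux ou fractals, à partir de l'équation d'Usadel non linéaire. La loi en $T^{-1/2}$ n'est pas universelle : les bords du contact donnent un logarithme ou un exposant plus petit, et l'exposant d'un contact fractal est fixé par la dimension de corrélation du courant à l'état normal. La forme en $1/T$ des oscillations dues au flux dans une boucle éloignée ne dépend pas de la géométrie du contact.*
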